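\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Temporal asymptotics for the fractional parabolic Anderson model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Chen, Hu, Song and Song for the moment Lyapunov exponents of
$\frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+u\dot W$, where $\alpha\in(0,2]$ and $\dot W$ is a Gaussian noise with power-law correlations in time and space. One argument covers the Stratonovich and Skorohod solutions and every real order $p\ge1$, including the range $1<p<2$ left out of the original theorem. For the upper bound, Minkowski's inequality reduces the problem to a single stable path, a correlation inequality confines that path at a constant cost, and random sampling linearizes its energy. Neither compactification nor hypercontractivity is needed.
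\end{abstract}

\section{Introduction}

Let $\dot W$ be a centered Gaussian noise on $\R\times\R^d$ with
\[
\E[\dot W(r,x)\dot W(s,y)]=k(r-s,x-y),\qquad k(s,x)=|s|^{-\beta_0}\gamma(x).
\]
Here $\beta_0\in[0,1)$, and either $\gamma(x)=|x|^{-\beta}$ with $\beta\in[0,d)$, or $\gamma(x)=\prod_{j=1}^d|x_j|^{-\beta_j}$ with $\beta_j\in[0,1)$. In the second case we put $\beta=\sum_{j=1}^d\beta_j$. For $\alpha\in(0,2]$ we study the equation
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+u\dot W(t,x),\qquad u(0,\cdot)\equiv1 .
\end{equation}
We write $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and normalize $(-\Delta)^{\alpha/2}$ to be the multiplier $|\xi|^\alpha$. The associated stable process $X$ starts at $0$, is independent of $W$, and satisfies $\E e^{2\pi i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Expectation in $X$ alone is denoted by $\E_X$. For a kernel $K$ and measures $\mu,\nu$ on $\R\times\R^d$, set
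\[
\langle\mu,\nu\rangle_K=\iint K(z-z')\,\mu(dz)\,\nu(dz'),\qquad \|\mu\|_K^2=\langle\mu,\mu\rangle_K .
\]
Thus $W$ is an isonormal process over the Hilbert space $\cH$ generated by $\langle\cdot,\cdot\rangle_k$.

The solutions of \eqref{pam} were constructed by Song \cite{Song}. They can be described through the occupation measure $\Phi=\int_0^t\delta_{(r,\,x+X_{t-r})}\,dr$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{weak}
\beta<\alpha .
\end{equation}
Then \eqref{pam} has a unique mild Skorohod solution \cite[Theorem 5.3]{Song}, given by the $L^2$-convergent chaos series
\begin{equation}\label{chaos}
u^1(t,x)=\sum_{n\ge0}\frac1{n!}\,I_n\big(\E_X[\Phi^{\otimes n}]\big).
\end{equation}
Here $I_n$ is the $n$-fold Wiener integral, and $\E_X[\Phi^{\otimes n}]$ has as its density the usual product of stable transition kernels.
\item[(ii)] Suppose that
\begin{equation}\label{strong}
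\alpha\beta_0+\beta<\alpha .
\end{equation}
Then $\Phi\in\cH$ almost surely, and for $\rho\in[0,1]$ one defines
\begin{equation}\label{fkformula}
u^\rho(t,x)=\E_X\exp\Big(W(\Phi)-\frac\rho2\|\Phi\|_k^2\Big).
\end{equation}
For $\rho=0$ this is a mild Stratonovich solution \cite[Theorems 4.1 and 4.6]{Song}, and for $\rho=1$ it agrees with \eqref{chaos}.
\end{enumerate}

To state the result, let $\cA$ be the set of measurable $g:[0,1]\times\R^d\to\R$ such that $\int g^2(s,x)\,dx=1$ for every $s$ and
\[
\cI(g):=\int_0^1\!\int_{\R^d}|\xi|^\alpha|\widehat g(s,\xi)|^2\,d\xi\,ds<\infty .
\]
We identify $g^2$ with the probability measure $g^2(s,x)\,ds\,dx$, and put
\begin{equation}\label{M}
\M=\M(\alpha,\beta_0,d,\gamma)=\sup_{g\in\cA}\Big\{\frac12\|g^2\|_k^2-\cI(g)\Big\},
\qquad \chi=\frac{2\alpha-\beta-\alpha\beta_0}{\alpha-\beta}.
\end{equation}

\begin{theorem}\label{main}
Let $\rho\in[0,1]$. Assume \eqref{strong} if $\rho<1$, and \eqref{weak} if $\rho=1$. Then $\M<\infty$, and for every real $p\ge1$ and every $x\in\R^d$,
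\[
\lim_{t\to\infty}t^{-\chi}\log\|u^\rho(t,x)\|_p=(p-\rho)^{\frac{\alpha}{\alpha-\beta}}\,\M ,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.
\end{theorem}

For $p=1$ and $p\ge2$ this is the main theorem of Chen, Hu, Song and Song \cite{CHSS}. The Brownian case was treated earlier by Chen, Hu, Song and Xing \cite{CHSX} for the Stratonovich solution, and by Chen \cite{Chen} for the Skorohod solution. L\^e \cite{Le} extended Chen's result from integer orders to real $p\ge2$ by hypercontractivity, and conjectured that it holds for all $p\ge1$. Theorem \ref{main} confirms this for the covariances above. We know of no earlier proof for $1<p<2$.

The main difficulty is the upper bound, because the occupation measures of $X$ do not stay in a compact set. In \cite{CHSS} the process is folded onto a torus, and the resulting variational problem is then compared with \eqref{M} by localizing a nonlocal Dirichlet form. The covariance is truncated separately in time and in space, with errors controlled by subadditivity and by earlier large deviation theorems for Riesz potentials. The Skorohod case and the non-integer orders each need a further argument. For $\alpha=2$, Huang, L\^e and Nualart \cite{HLN} avoid folding by a comparison with the Ornstein--Uhlenbeck process, an idea of Donsker and Varadhan \cite{DV}. Another general way to restore compactness for Brownian occupation measures is due to Mukherjee and Varadhan \cite{MV}.

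Our proof of the upper bound stays in $\R^d$ and uses no large deviation theorem. It rests on four observations. First, Minkowski's inequality bounds the $L^p$ norm by an exponential moment of the energy of one path, for any real $p\ge1$. Second, this exponential is a positive definite function of the path, so it is positively correlated with a confining weight. Third, for a bounded covariance the occupation measure is close to the empirical measure of a few sampled points, and after confinement one can simply sum over these points. Fourth, the singular part of the covariance is controlled by a single application of Khas'minskii's argument, under either \eqref{weak} or \eqref{strong}.

The individual tools are known. The correlation inequality is due to Koldobsky and Montgomery-Smith \cite{KM}. Our use of it is related to the comparison in \cite{DV,HLN} and to applications of the Gaussian correlation inequality to the polaron \cite{BP,Sellke}. The sampling is Maurey's empirical method \cite{Pisier}. Bounding a nonlinear exponential moment by a small family of linear ones is a familiar step, found in \cite{CHSS} and in the theory of nonlinear large deviations \cite{CD}. Khas'minskii's argument comes from \cite{Khas}. Our lower bound is a shortened form of the one in \cite{CHSS}, with a spectral argument as in \cite{CLR}. We prove each of these ingredients in the form needed. Apart from the description (i), (ii) of the solutions, only textbook facts are used.

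Section \ref{s:approx} rescales the problem and approximates the noise by smooth fields. Section \ref{s:fk} contains two Feynman--Kac bounds for bounded potentials. The lower and upper bounds in Theorem \ref{main} are proved in Sections \ref{s:lower} and \ref{s:upper}.

\section{Approximation by bounded covariances}\label{s:approx}

From now on the hypotheses of Theorem \ref{main} are in force. Recall that $X_1$ has the law of $\sqrt S\,Z$, where $Z$ is a standard Gaussian vector and $S>0$ is an independent variable with negative moments of all orders. Hence the density $q_t$ of $X_t$ is bounded, continuous and strictly positive, and
\begin{equation}\label{gammamean}
\E\gamma(X_s)=c_\gamma\, s^{-\beta/\alpha},\qquad c_\gamma=\E[S^{-\beta/2}]\,\E\gamma(Z)<\infty .
\end{equation}

We begin with a change of scale. For $T>0$ let
\[
L=\int_0^1\delta_{(s,X_{Ts})}\,ds ,
\]
a random probability measure on $[0,1]\times\R^d$. The map $(r,y)\mapsto\big(1-r/t,\,(T/t)^{1/\alpha}(y-x)\big)$ sends $\Phi$ to a measure distributed as $tL$. In the new variables the covariance becomes $t^{-\beta_0}(T/t)^{\beta/\alpha}k$. Therefore $u^\rho(t,x)$ has the same law as the variable $U$ obtained by replacing $\Phi$ with $\sigma L$ in \eqref{chaos} or \eqref{fkformula}, where $\sigma^2=t^{2-\beta_0}(T/t)^{\beta/\alpha}$. Given a parameter $\theta>0$, we choose
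\begin{equation}\label{scale}
T=\theta^{\frac{\alpha}{\alpha-\beta}}\,t^\chi,\qquad\text{so that}\qquad \sigma^2=T/\theta .
\end{equation}

Next we cut off the covariance. The kernel $k$ is a product of factors
\[
|y|^{-b}=\frac1{\Gamma(b/2)}\int_0^\infty e^{-\lambda|y|^2}\lambda^{b/2-1}\,d\lambda,\qquad b>0,
\]
where factors with exponent zero are omitted. For an integer $m\ge1$, define $k_m$ by replacing $\int_0^\infty$ with $\int_0^m$ in every factor. Then $k_m$ is smooth, bounded and Lipschitz, and $k_m\uparrow k$. Moreover $k_m$, $k-k_m$ and $k_l-k_m$ (for $l>m$) are positive mixtures of the functions
\begin{equation}\label{gauss}
(s,x)\mapsto\exp\Big(-\lambda_0s^2-\sum_{j=1}^d\lambda_jx_j^2\Big),\qquad \lambda_0,\dots,\lambda_d\ge0 .
\end{equation}
In particular these kernels are both nonnegative and positive definite.

Take independent continuous centered Gaussian fields with covariances $k_1$, $k_2-k_1$, $k_3-k_2,\dots$. Let $W_m$ be the sum of the first $m$ of them, let $\cG_m$ be the $\sigma$-field they generate, and write $W_m(\mu)=\int W_m\,d\mu$. Since only the law of $W$ matters, we may take $W=\lim_mW_m$. Put
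\[
U_m=\E_X\exp\Big(\sigma W_m(L)-\frac\rho2\sigma^2\|L\|_{k_m}^2\Big).
\]

\begin{lemma}\label{approx}
For $p\ge1$ we have $\|U\|_p=\lim_m\|U_m\|_p=\sup_m\|U_m\|_p$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
By the conditional Jensen inequality and Fatou's lemma, it is enough to show that, almost surely,
\begin{equation}\label{sandwich}
U_m\le\E[U\mid\cG_m]\qquad\text{and}\qquad 0\le U\le\liminf_mU_m .
\end{equation}

Let $\rho<1$. By \eqref{strong} and \eqref{gammamean}, $\|L\|_k<\infty$ for almost every path, and for such a path $W_m(L)\to W(L)$ almost surely. The second assertion in \eqref{sandwich} follows from Fatou's lemma for $\E_X$. Integrating out $W-W_m$ in $U$ gives the integrand of $U_m$ multiplied by $\exp\big(\frac{1-\rho}2\sigma^2\|L\|^2_{k-k_m}\big)\ge1$. This proves the first assertion.

Let $\rho=1$, and write $I_n^m$ for the multiple integrals of $W_m$. For a test function $h$,
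\[
\E\big[e^{W(h)-\|h\|_k^2/2}\,\big|\,\cG_m\big]=e^{W_m(h)-\|h\|_{k_m}^2/2}.
\]
Expanding in $h$ gives $\E[I_n(f)\mid\cG_m]=I^m_n(f)$ for $f=h^{\otimes n}$. This extends to all symmetric $f\in\cH^{\otimes n}$ by linearity and continuity, because $\|\cdot\|_{k_m}\le\|\cdot\|_k$. Since $\|L\|_{k_m}^2\le k_m(0)$, we may exchange $\E_X$ with the chaos series to get
\[
\E[U\mid\cG_m]=\E_X\sum_{n\ge0}\frac{\sigma^n}{n!}I_n^m(L^{\otimes n})=U_m .
\]
By martingale convergence $U_m\to U$ almost surely, and \eqref{sandwich} follows.
\end{proof}

\begin{remark}
As in \cite{CHSS}, the initial condition has been normalized to $1$. For an initial condition $u_0$ with values in $[c,C]\subset(0,\infty)$, the factor $u_0(x+X_t)$ is inserted under $\E_X$ in \eqref{chaos} and \eqref{fkformula}. The solution then lies between $c\,u^\rho$ and $C\,u^\rho$; for $\rho=1$ this follows from the martingale convergence just used. So Theorem \ref{main} holds for such $u_0$ as well.
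\end{remark}

\section{Feynman--Kac bounds for the stable process}\label{s:fk}

This section deals with linear functionals of $L$. For a bounded measurable function $f$ on $[0,1]\times\R^d$, define
\[
\Lambda(f)=\sup_{g\in\cA}\Big\{\int_0^1\!\int_{\R^d}f(s,x)g^2(s,x)\,dx\,ds-\cI(g)\Big\}.
\]

\begin{lemma}\label{fk}
Let $f$ be bounded and uniformly continuous. For $T>0$ and nonnegative $\phi,\psi\in L^2(\R^d)$,
\begin{equation}\label{fkup}
\int_{\R^d}\phi(x)\,\E\Big[e^{\int_0^Tf(s/T,\,x+X_s)\,ds}\,\psi(x+X_T)\Big]dx\le\|\phi\|_{L^2}\|\psi\|_{L^2}\,e^{T\Lambda(f)} .
\end{equation}
Furthermore,
\begin{equation}\label{fklow}
\liminf_{T\to\infty}\frac1T\log\E\, e^{\int_0^Tf(s/T,X_s)\,ds}\ge\Lambda(f).
\end{equation}
\end{lemma}

\begin{proof}
Both statements are preserved under uniform limits of $f$. We may therefore assume that $f(s,\cdot)=f_j$ for $s\in[\frac{j-1}n,\frac jn)$, $j=1,\dots,n$, with each $f_j$ bounded and continuous. Put
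\[
Q_j^\tau h(x)=\E\Big[e^{\int_0^\tau f_j(x+X_s)\,ds}\,h(x+X_\tau)\Big],
\]
and let $(\cdot,\cdot)$ be the inner product of $L^2(\R^d)$. By the Feynman--Kac formula, $Q_j^\tau=e^{\tau H_j}$ on $L^2$, where $H_j=f_j-(-\Delta)^{\alpha/2}$ is self-adjoint. The top of the spectrum of $H_j$ is
\[
\ell_j=\sup\{(g,H_jg):\ g\in C_c^\infty(\R^d),\ \|g\|_{L^2}=1\},
\]
and $\Lambda(f)=\frac1n\sum_j\ell_j$. Take $\tau=T/n$. By the Markov property, the left side of \eqref{fkup} equals $(\phi,Q_1^\tau\cdots Q_n^\tau\psi)$. Since $Q_j^\tau$ has norm $e^{\tau\ell_j}$, this proves \eqref{fkup}.

For \eqref{fklow}, fix $g_1,\dots,g_n\in C_c^\infty$ of unit $L^2$ norm. Put $h_j=|g_j|$ and $h_0=\mathbf 1_{\{0\}}$. The $h_j$ are bounded with compact support, and $q_1$ is positive and continuous. So there is $c>0$ such that $c\,h_n\le1$ and, for all $v\ge0$ and all $x$,
\[
Q_j^1v(x)\ge e^{-\|f\|_\infty}\int q_1(y-x)v(y)\,dy\ge c\,(h_j,v)\,h_{j-1}(x).
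\]
For $\tau>1$, positivity of $Q_j^{\tau-1}$ and Jensen's inequality for the spectral measure of $g_j$ give
\[
(h_j,Q_j^{\tau-1}h_j)\ge(g_j,e^{(\tau-1)H_j}g_j)\ge e^{(\tau-1)(g_j,H_jg_j)} .
\]
Taking $v=Q_j^{\tau-1}h_j$, we obtain $Q_j^\tau h_j\ge c\,e^{(\tau-1)(g_j,H_jg_j)}h_{j-1}$. By iteration,
\[
\E\, e^{\int_0^Tf(s/T,X_s)\,ds}=Q_1^\tau\cdots Q_n^\tau1(0)\ge c^{n+1}\exp\Big((\tau-1)\sum_{j=1}^n(g_j,H_jg_j)\Big).
\]
Let $T\to\infty$ and then optimize over the $g_j$.
\end{proof}

We shall apply the lemma to the bounded Lipschitz potentials $f=k_m*\nu$, where $\nu$ is a probability measure on $[0,1]\times\R^d$. For these, $\int_0^Tf(s/T,X_s)\,ds=T\langle L,\nu\rangle_{k_m}$. Define $\M_m$ as in \eqref{M}, with $k_m$ in place of $k$. Then $\M_m\le k_m(0)/2$, and $\M_m\uparrow\M$ by monotone convergence. For any two probability measures $\mu,\nu$,
\begin{equation}\label{square}
\frac12\|\mu\|_{k_m}^2=\langle\mu,\nu\rangle_{k_m}-\frac12\|\nu\|_{k_m}^2+\frac12\|\mu-\nu\|_{k_m}^2 .
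\end{equation}
The last term is nonnegative and vanishes when $\nu=\mu$. Taking $\mu=g^2$ and exchanging two suprema, we get
\begin{equation}\label{dual}
\sup_\nu\Big\{\Lambda(k_m*\nu)-\frac12\|\nu\|_{k_m}^2\Big\}=\M_m .
\end{equation}

\section{On the lower moment bound}\label{s:lower}

Suppose that $p>\rho$, and take $\theta=p-\rho$ in \eqref{scale}. Fix $m$ and a probability measure $\nu$ on $[0,1]\times\R^d$. The variable
\[
V=\exp\Big((p-1)\sigma W_m(\nu)-\frac{p(p-1)}2\sigma^2\|\nu\|_{k_m}^2\Big)
\]
has norm $1$ in $L^{p/(p-1)}(\Omega)$; for $p=1$ it is the constant $1$. We use Lemma \ref{approx} and H\"older's inequality, compute the Gaussian expectation, and apply \eqref{square} with $\mu=L$:
\begin{align*}
\|U\|_p\ge\E[VU_m]
&=\E_X\exp\Big(\frac{1-\rho}2\sigma^2\|L\|_{k_m}^2+(p-1)\sigma^2\Big[\langle L,\nu\rangle_{k_m}-\frac12\|\nu\|_{k_m}^2\Big]\Big)\\
&\ge\E_X\exp\Big(T\langle L,\nu\rangle_{k_m}-\frac T2\|\nu\|_{k_m}^2\Big).
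\end{align*}
By \eqref{fklow} and \eqref{dual}, $\liminf_TT^{-1}\log\|U\|_p\ge\M_m$. Letting $m\to\infty$ and recalling \eqref{scale}, we conclude that
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{-\chi}\log\|u^\rho(t,x)\|_p\ge(p-\rho)^{\frac\alpha{\alpha-\beta}}\,\M .
\end{equation}
This argument does not require $\M$ to be finite.

\section{On the upper moment bound}\label{s:upper}

We estimate the contributions of $k_m$ and of $k-k_m$ in Subsections \ref{ss:bounded} and \ref{ss:singular}, and combine them in Subsection \ref{ss:end}.

\subsection{The bounded part of the covariance}\label{ss:bounded}

The following inequality is \cite[Theorem 1]{KM}. We include its short proof.

\begin{lemma}\label{corr}
Let $0=t_0<t_1<\dots<t_n$ and $\mathbf X=(X_{t_1},\dots,X_{t_n})$. If $\phi$ and $\psi$ are real continuous positive definite functions on $\R^{nd}$, then
\[
\E[\phi(\mathbf X)\psi(\mathbf X)]\ge\E\phi(\mathbf X)\;\E\psi(\mathbf X).
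\]
\end{lemma}

\begin{proof}
By Bochner's theorem it suffices to consider $\phi(\mathbf x)=\cos(2\pi\xi\cdot\mathbf x)$ and $\psi(\mathbf x)=\cos(2\pi\eta\cdot\mathbf x)$. We have $\E\phi(\mathbf X)=e^{-\Psi(\xi)}$, where $\Psi(\xi)=\sum_j(t_j-t_{j-1})|\xi_j+\dots+\xi_n|^\alpha$. Since $\alpha\le2$, for $a,b\in\R^d$,
\[
\tfrac12\big(|a+b|^\alpha+|a-b|^\alpha\big)\le\big(|a|^2+|b|^2\big)^{\alpha/2}\le|a|^\alpha+|b|^\alpha .
\]
Together with the convexity of the exponential, this gives
\[
\E[\phi(\mathbf X)\psi(\mathbf X)]=\tfrac12\big(e^{-\Psi(\xi+\eta)}+e^{-\Psi(\xi-\eta)}\big)\ge e^{-\Psi(\xi)-\Psi(\eta)} .\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
For each $m$ there is a constant $C$ such that, for all $T\ge2$,
\[
\log\E\exp\Big(\frac T2\|L\|_{k_m}^2\Big)\le T\,\M_m+C\sqrt T\log T .
\]
\end{proposition}

\begin{proof}
In this proof we drop the subscript $k_m$, and $C$ denotes constants that may depend on $m$ but not on $T$ or the path. Put
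\[
Y_s=X_{T(1+s)},\qquad L'=\int_0^1\delta_{(s,Y_s)}\,ds,\qquad F=\exp\Big(\frac T2\|L'\|^2\Big).
\]
The norm is invariant under spatial translations, so $\E F$ is the expectation to be estimated. The purpose of the time shift is to give $Y_0$ a square integrable density.

\medskip\noindent{\bf Step 1.} We confine the path. Let $R=T^{1/\alpha}$, $\psi(x)=e^{-|x|/R}$, and
\[
G=\psi(Y_1)\exp\Big(-\frac1R\int_0^1|Y_s|\,ds\Big).
\]
By self-similarity, $\E G$ is a positive constant independent of $T$.

Replace the time integrals in $F$ and $G$ by Riemann sums over the times $1/n,\dots,n/n$. The resulting functions of $(Y_{1/n},\dots,Y_1)$ are positive definite. Indeed, $k_m(s,\cdot)$ is positive definite by \eqref{gauss}, and $e^{-c|x|}$ is the characteristic function of a Cauchy law for $c>0$. Positive definiteness is preserved by linear substitutions, positive combinations, products and exponentiation. These approximations are bounded uniformly in $n$, and they converge to $F$ and $G$ because the path is c\`adl\`ag. Lemma \ref{corr} therefore gives
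\begin{equation}\label{confine}
\E F\le\frac{\E[FG]}{\E G}=C\,\E[FG].
\end{equation}

\medskip\noindent{\bf Step 2.} We linearize the energy by sampling. Let $N=\lceil\sqrt T\,\rceil$ and
\[
D=\Big\{0,\frac1N,\dots,\frac{N-1}N\Big\}\times\frac1N\Z^d .
\]
For $\mathbf z=(z_1,\dots,z_N)\in D^N$, with $z_i=(s_i,x_i)$, put
\[
\nu_{\mathbf z}=\frac1N\sum_{i=1}^N\delta_{z_i},\qquad w(\mathbf z)=\exp\Big(-\frac1{NR}\sum_{i=1}^N|x_i|\Big).
\]
Fix the path. Let $\bar L$ be the probability measure on $D$ obtained from $L'$ by rounding every coordinate down to a multiple of $1/N$. Since $k_m$ is Lipschitz,
\[
\|\delta_z-\delta_{z'}\|^2=2\big(k_m(0)-k_m(z-z')\big)\le C|z-z'| ,
\]
and hence $\|L'-\bar L\|^2\le C/N$. Now draw $z_1,\dots,z_N$ independently from $\bar L$, and write $\E_{\mathbf z}$ for the expectation over this sample. The measure $\nu_{\mathbf z}$ has mean $\bar L$, and $\|\delta_{z_i}\|^2=k_m(0)$. Thus
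\begin{gather*}
\E_{\mathbf z}\|L'-\nu_{\mathbf z}\|^2\le\|L'-\bar L\|^2+\frac{k_m(0)}N\le\frac CN,\\
\E_{\mathbf z}[-\log w(\mathbf z)]\le\frac1R\int_0^1|Y_s|\,ds+\sqrt d .
\end{gather*}
Consequently at least one $\mathbf z\in D^N$ satisfies
\[
\frac T2\|L'-\nu_{\mathbf z}\|^2-\log w(\mathbf z)\le C\sqrt T+\frac1R\int_0^1|Y_s|\,ds .
\]
Use this $\mathbf z$ in \eqref{square}, with $\mu=L'$ and $\nu=\nu_{\mathbf z}$. Bounding a single term by the whole sum, we obtain for every path
\begin{equation}\label{linear}
FG\le e^{C\sqrt T}\sum_{\mathbf z\in D^N}w(\mathbf z)\exp\Big(T\langle L',\nu_{\mathbf z}\rangle-\frac T2\|\nu_{\mathbf z}\|^2\Big)\psi(Y_1).
\end{equation}

\medskip\noindent{\bf Step 3.} We take expectations in \eqref{linear}, where each $\nu_{\mathbf z}$ is now deterministic. The density of $Y_0$ is $q_T$, and by scaling $\|q_T\|_{L^2}\|\psi\|_{L^2}$ does not depend on $T$. So \eqref{fkup}, with $\phi=q_T$ and $f=k_m*\nu_{\mathbf z}$, and \eqref{dual} give
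\[
\E\Big[\exp\Big(T\langle L',\nu_{\mathbf z}\rangle-\frac T2\|\nu_{\mathbf z}\|^2\Big)\psi(Y_1)\Big]\le C\,e^{T\M_m}
\]
for every $\mathbf z$. The total weight is
\[
\sum_{\mathbf z\in D^N}w(\mathbf z)=\Big(N\sum_{y\in\Z^d}e^{-|y|/(N^2R)}\Big)^N\le\big(CN(N^2R)^d\big)^N\le e^{C\sqrt T\log T}.
\]
These two estimates, together with \eqref{confine} and \eqref{linear}, prove the proposition.
\end{proof}

\subsection{The singular part of the covariance}\label{ss:singular}

Let $X^1,\dots,X^n$ be independent copies of $X$, with occupation measures $L^1,\dots,L^n$ and joint natural filtration $(\cF_s)$. Put $c_{ij}=1$ for $i\ne j$ and $c_{ii}=1-\rho$, and define
\[
A_m=\sum_{i,j=1}^nc_{ij}\,\langle L^i,L^j\rangle_{k-k_m}\ge0 .
\]
When $\rho=1$ the diagonal terms are omitted.

\begin{lemma}\label{singular}
For every $n\ge1$ and $b>0$,
\[
\lim_{m\to\infty}\limsup_{T\to\infty}\frac1T\log\E\,e^{bTA_m}=0 .
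\]
\end{lemma}

\begin{proof}
Write $K=k-k_m$. By symmetry, $bTA_m=\int_0^Ta_s\,ds$, where
\[
a_s=\frac{2b}T\sum_{i,j}c_{ij}\int_0^sK\Big(\frac{s-r}T,\,X^i_s-X^j_r\Big)dr
\]
is nonnegative and adapted. Set
\[
\delta_m=\int_0^1\!\int_0^1\E K(v,X_s)\,dv\,ds .
\]
By \eqref{gammamean} and $\beta<\alpha$, the same integral with $k$ in place of $K$ is finite. Hence $\delta_m\to0$ by dominated convergence. We also have
\begin{equation}\label{shift}
\E K(v,X_s+y)\le\E K(v,X_s)\qquad\text{for all }y\in\R^d .
\end{equation}
Indeed, $K(v,\cdot)$ is a positive mixture of the functions in \eqref{gauss}. Each of these is the Fourier transform of a positive measure, and the characteristic function of $X_s$ is positive.

Fix $\tau\in[0,T]$ and let $\tau'=\min(\tau+1,T)$. For $\tau<s\le\tau'$ and $r<s$ we distinguish two cases.
\begin{enumerate}
\item[(a)] Suppose that $i\ne j$ or $r\le\tau$. Then $X^i_s-X^i_\tau$ is independent of the $\sigma$-field generated by $\cF_\tau$ and $X^j_r$. By \eqref{shift},
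\[
\E\Big[K\Big(\frac{s-r}T,X^i_s-X^j_r\Big)\Bigm|\cF_\tau\Big]\le\E K\Big(\frac{s-r}T,X_{s-\tau}\Big).
\]
The integral of this bound against $T^{-1}dr\,ds$ is at most $\delta_m$.
\item[(b)] Suppose that $i=j$ and $r>\tau$. This case occurs only when $\rho<1$, so \eqref{strong} holds. Since $K\le k$, the conditional expectation is at most $c_\gamma T^{\beta_0}(s-r)^{-\beta_0-\beta/\alpha}$. Its integral against $T^{-1}dr\,ds$ over $\tau<r<s\le\tau'$ is at most $CT^{\beta_0-1}$.
\end{enumerate}
Adding the two cases, we get, uniformly in $\tau$,
\begin{equation}\label{kappa}
\E\Big[\int_\tau^{\tau'}a_s\,ds\Bigm|\cF_\tau\Big]\le\kappa:=2bn^2\big(\delta_m+CT^{\beta_0-1}\big).
\end{equation}
For $m$ and $T$ large, $\kappa<1$. Expand the exponential into ordered integrals and apply \eqref{kappa} repeatedly, starting with the latest time:
\[
\E\Big[e^{\int_\tau^{\tau'}a_s\,ds}\Bigm|\cF_\tau\Big]
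=\sum_{l\ge0}\E\Big[\int_{\tau<s_1<\dots<s_l<\tau'}a_{s_1}\cdots a_{s_l}\,ds_1\cdots ds_l\Bigm|\cF_\tau\Big]\le\frac1{1-\kappa}.
\]
Conditioning successively at the integer times yields $\E e^{bTA_m}\le(1-\kappa)^{-\lceil T\rceil}$. Since $\beta_0<1$, the upper limit in $T$ is at most $-\log(1-2bn^2\delta_m)$, which tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:end}

Suppose first that $p>\rho$. Fix an integer $n\ge p$ and a number $a>1$, and let $a'=a/(a-1)$. This time take $\theta=a(p-\rho)$ in \eqref{scale}. For $l>m$, the field $W'=W_l-W_m$ is independent of $W_m$, and $U_l=\E_X[ZZ']$ with
\[
Z=\exp\Big(\sigma W_m(L)-\frac\rho2\sigma^2\|L\|^2_{k_m}\Big),\qquad
Z'=\exp\Big(\sigma W'(L)-\frac\rho2\sigma^2\|L\|^2_{k_l-k_m}\Big).
\]
For a fixed path, the $L^p$ norm of $Z$ with respect to $W_m$ is
\[
\exp\Big(\frac{p-\rho}2\sigma^2\|L\|^2_{k_m}\Big)=F(X)^{1/a},\qquad\text{where }F(X)=\exp\Big(\frac T2\|L\|_{k_m}^2\Big).
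\]
Minkowski's integral inequality in $W_m$, with $W'$ held fixed, therefore gives
\[
\|U_l\|_p\le\big\|\E_X[F^{1/a}Z']\big\|_p\le\big\|\E_X[F^{1/a}Z']\big\|_n .
\]
Write the $n$-th power of the last norm using $n$ independent paths, and integrate out $W'$. Since $0\le k_l-k_m\le k-k_m$, H\"older's inequality yields
\[
\|U_l\|_p^n\le\E\Big[e^{\sigma^2A_m/2}\prod_{i=1}^nF(X^i)^{1/a}\Big]
\le(\E F)^{n/a}\big(\E\,e^{bTA_m}\big)^{1/a'},\qquad b=\frac{a'}{2\theta}.
\]
The right side does not depend on $l$, so by Lemma \ref{approx} it also bounds $\|U\|_p^n$. Proposition \ref{key}, Lemma \ref{singular} and \eqref{scale} now give
\begin{equation}\label{upper}
\limsup_{t\to\infty}t^{-\chi}\log\|u^\rho(t,x)\|_p\le\big(a(p-\rho)\big)^{\frac\alpha{\alpha-\beta}}\Big(\frac{\M_m}a+\varepsilon_m\Big),
\end{equation}
where $\varepsilon_m\to0$ as $m\to\infty$ with $a$ fixed.

The right side of \eqref{upper} is finite for large $m$. Comparing with \eqref{lower}, for instance at $p=2$, shows that $\M<\infty$. Letting $m\to\infty$ and then $a\downarrow1$ in \eqref{upper}, we obtain the upper bound that matches \eqref{lower}.

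The only remaining case is $p=\rho=1$. There $\|U_m\|_1=1$ for every $m$, so $\|u^1(t,x)\|_1=1$ by Lemma \ref{approx}, and both sides of the formula are zero. \qed

\begin{thebibliography}{99}

\bibitem{BP} V. Betz and S. Polzer, A functional central limit theorem for Polaron path measures, arXiv:2106.06447.

\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{Chen} X. Chen, Moment asymptotics for parabolic Anderson equation with fractional time-space noise: in Skorokhod regime, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 819--841.

\bibitem{CHSS} X. Chen, Y. Hu, J. Song and X. Song, Temporal asymptotics for fractional parabolic Anderson model, \emph{Electron. J. Probab.} 23 (2018), no.~14. We refer to the version of April 2016, arXiv:1604.03493.

\bibitem{CHSX} X. Chen, Y. Hu, J. Song and F. Xing, Exponential asymptotics for time-space Hamiltonians, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1529--1561.

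\bibitem{CLR} X. Chen, W. V. Li and J. Rosen, Large deviations for local times of stable processes and stable random walks in 1 dimension, \emph{Electron. J. Probab.} 10 (2005), 577--608.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the polaron, \emph{Comm. Pure Appl. Math.} 36 (1983), 505--528.

\bibitem{HLN} J. Huang, K. L\^e and D. Nualart, Large time asymptotics for the parabolic Anderson model driven by space and time correlated noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 614--651; arXiv:1607.00682.

\bibitem{Khas} R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{KM} A. L. Koldobsky and S. J. Montgomery-Smith, Inequalities of correlation type for symmetric stable random vectors, \emph{Statist. Probab. Lett.} 28 (1996), 91--97; arXiv:math/9503212.

\bibitem{Le} K. L\^e, A remark on a result of Xia Chen, \emph{Statist. Probab. Lett.} 118 (2016), 124--126; arXiv:1509.08120.

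\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, Brownian occupation measures, compactness and large deviations, \emph{Ann. Probab.} 44 (2016), 3934--3964.

\bibitem{Pisier} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{Sellke} M. Sellke, Almost quartic lower bound for the Fr\"ohlich polaron's effective mass via Gaussian domination, arXiv:2212.14023.

\bibitem{Song} J. Song, On a class of stochastic partial differential equations, \emph{Stochastic Process. Appl.} 127 (2017), 37--79.

\end{thebibliography}

\end{document}
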